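\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Mod}{\mathcal{M}hcmu_{g,n}(\vec{\alpha})}
\newcommand{\DEF}{\textbf}

\begin{document}

\title[Short proofs for HCMU moduli]{Short proofs for the moduli space of HCMU surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Xu represented generic HCMU surfaces by weighted maps. From this they obtained the constraints on the cone angles, an existence theorem for surfaces with one conical singularity, and the dimension of the moduli space. We give short proofs of all four theorems, assuming only the known description of an HCMU metric by its character 1-form. The existence results come from the fact that an edge can be added to a connected weighted graph without changing the total weight at any vertex. The dimension comes from one bound on the first Betti number of an embedded graph, which covers generic and non-generic surfaces together.
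\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Calabi \cite{Cal} proposed the critical points of the $L^2$-norm of the scalar curvature as canonical K\"ahler metrics. On a closed Riemann surface they have constant curvature, but X.-X. Chen \cite{Ch99, Ch00} found others once singularities are allowed. Lu and Xu \cite{LX} described the moduli space of one class of these, the HCMU metrics. This note reproves their main results by a shorter argument.

\subsection{HCMU surfaces}

Let $M$ be a compact connected Riemann surface. We consider conformal metrics $\rho=e^{2\varphi}|\rmd z|^2$ that are smooth off a finite set, and whose area and Calabi energy $\int K^2\,\rmd\rho$ are finite. Here $K$ is the Gaussian curvature. Each singularity, placed at $z=0$, is one of two kinds:
\begin{itemize}
\item a \DEF{conical singularity} of angle $2\pi\alpha>0$, where $\varphi-(\alpha-1)\ln|z|$ is continuous;
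\item a \DEF{cusp}, where $\varphi/\ln|z|\to-1$, counted as having angle $0$.
\end{itemize}
The pair $(M,\rho)$ is an \DEF{HCMU surface} if $K$ is non-constant and $K_{zz}=2K_z\varphi_z$.

\subsection{Character 1-form}

The following description is the only result on HCMU metrics that we assume. It is also a starting point of \cite{LX}, and it is summarized in \cite[\S2]{MW}.

\begin{proposition}[\cite{CW, CWX}]\label{prop:form}
For $K_0>0$ and $-K_0/2\le K_1<K_0$, put
\[ Q(t):=-\tfrac13(t-K_0)(t-K_1)(t+K_0+K_1). \]
The HCMU metrics on $M$ are exactly the metrics $\rho=4Q(K)|\omega|^2$, for some such $K_0,K_1$, where
\begin{enumerate}[(1).]
\item $\omega\ne0$ is a meromorphic 1-form with only simple poles and real residues;
\item off the poles, $\omega+\overline\omega$ is exact and $K$ is a solution of $\rmd K=Q(K)(\omega+\overline\omega)$ with values in $(K_1,K_0)$.
\end{enumerate}
The function $K$ is the curvature of $\rho$. A zero of $\omega$ of order $\alpha-1$ has angle $2\pi\alpha$. At a pole of residue $r<0$, $K$ tends to $K_0$ and the angle is $2\pi rQ'(K_0)$. At a pole of residue $r>0$, $K$ tends to $K_1$ and the angle is $2\pi rQ'(K_1)$. Poles of angle $2\pi$, and points that are neither zeros nor poles, are smooth points of $\rho$.
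\end{proposition}

The zeros of the \DEF{character 1-form} $\omega$ are called \DEF{saddle points}. Its poles are the \DEF{maximum} and \DEF{minimum points}, together called \DEF{extremal points}. We replace $K_1$ by the equivalent parameter
\[ R:=\frac{Q'(K_1)}{|Q'(K_0)|}=\frac{K_0+2K_1}{2K_0+K_1}\in[0,1), \]
the \DEF{ratio}. If $R=0$ then all minimum points are cusps, and if $R>0$ there is no cusp.

\subsection{The structure of HCMU surfaces}

The gradient lines of $K$ are called \DEF{meridians}. An HCMU surface is \DEF{generic} if it has a saddle point and no meridian joins two saddle points.

All our graphs are finite and \DEF{bi-colored}: each edge joins a black vertex to a white one. Parallel edges are allowed. A \DEF{weight function} $\cW$ is a positive function on the edges, and the \DEF{sum} $c(v)$ at a vertex $v$ is the total weight of the edges at $v$. A \DEF{map} is a graph embedded in a closed oriented surface so that the complementary regions, or \DEF{faces}, are discs. Maps are taken up to orientation-preserving homeomorphism.

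\begin{theorem}[Data set representation]\label{thm:data}
Up to orientation-preserving isometry, generic HCMU surfaces of genus $g$ correspond bijectively to data sets $(\cG;K_0,R;\cW,\cL)$, where
\begin{enumerate}[(1).]
\item $\cG$ is a map of genus $g$ whose faces have at least four sides;
\item $K_0>0$ and $0\le R<1$;
\item $\cW$ is a weight function on $\cG$;
\item $\cL$ is a function from the faces to $(0,l)$, where $l=\int_{K_1}^{K_0}Q(t)^{-1/2}\,\rmd t$.
\end{enumerate}
A black vertex $v$ is a maximum point of angle $2\pi c(v)$, and a white vertex $v$ is a minimum point of angle $2\pi Rc(v)$. A face $F$ with $2\alpha$ sides is a saddle point of angle $2\pi\alpha$, at distance $\cL(F)$ from the maximum points along meridians.
\end{theorem}

In \cite{LX} the map $\cG$ is called a mixed-angulation with colored punctures.

\subsection{Moduli spaces and main results}

Fix $g\ge0$, $n\geq1$ and $\vec\alpha\in(\RR_{\ge0}\setminus\{1\})^n$. The \DEF{moduli space} $\Mod$ is the set of isometry classes of genus $g$ HCMU surfaces with $n$ singularities, of angles $2\pi\alpha_1,\dots,2\pi\alpha_n$.

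\medskip\noindent\textbf{Convention.} The positive integer entries of $\vec\alpha$ are $\alpha_1,\dots,\alpha_k$, and $q\ge0$ entries are zero. We put
\[ a_0:=\sum_{i=1}^k(\alpha_i-1)-(2g-2),\qquad m_0:=a_0-(n-k). \]

\begin{theorem}[Angle constraints]\label{thm:angle}
The space $\Mod$ is non-empty if and only if one of the following holds.
\begin{enumerate}[(A).]
\item $q=0$, and
\begin{enumerate}[({A}.1).]
\item $a_0\ge3$ and $m_0\ge0$, or
\item $a_0=2$ and $m_0=1$, or
\item $a_0=2$, $m_0=0$ and $\alpha_{n-1}\ne\alpha_n$.
\end{enumerate}
\item $q>0$, $a_0\ge q+1$ and $m_0\ge0$.
\end{enumerate}
\end{theorem}

In the next theorem only, $q$ denotes the number of minimum points.

\begin{theorem}[One conical singularity]\label{thm:one}
Let $\alpha\ge2g+2$ be an integer. There is a genus $g$ HCMU surface whose only singularity is a saddle point of angle $2\pi\alpha$, and which has $p$ maximum and $q$ minimum points, if and only if
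\begin{enumerate}[(1).]
\item $p>q>0$ and $p+q=\alpha-2g+1$, and
\item $g>0$, or $q=1$, or $q\nmid p$.
\end{enumerate}
\end{theorem}

As in \cite{LX}, dimension means the largest number of independent continuous parameters. Section \ref{ssec:cells} makes this precise.

\begin{theorem}[Dimension]\label{thm:dim}
Suppose that $\Mod$ is non-empty.
\begin{enumerate}[(A).]
\item If $k>0$ and $q=0$, its dimension is $2g+2k$.
\item If $k>0$ and $q>0$, its dimension is $2g+2k+q-1$.
\item If $k=0$, then $g=0$, $n\le2$, and its dimension is $1$.
\end{enumerate}
In cases (A) and (B), the non-generic surfaces form a subset of smaller dimension.
\end{theorem}

\subsection{Method and earlier work}

The four theorems, in this generality, are taken from \cite{LX}. The spherical case without cusps of Theorem \ref{thm:angle} goes back to Chen, Chen and Wu \cite{CCW}, and the counting formula behind its necessity to \cite{Ch00}. Meng and Wei \cite{MW} deduced the case $g=0$ of Theorem \ref{thm:one} from a theorem of Boccara \cite{Boc} on branched covers. For Boccara's theorem in positive genus see also Song \cite{Song}, and for related existence results for differentials see Gendron and Tahar \cite{GT}. Lu and Song \cite{LS} count the components of the moduli space of spheres with one conical singularity. We use none of these results.

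The proof is shorter than that of \cite{LX} for three reasons.
\begin{enumerate}[(i).]
\item We work in the flat metric of $\omega$. The pieces of the surface are then Euclidean strips, and the geometry of HCMU footballs is not needed.
\item In \cite{LX}, each case of the existence theorems has its own map, on which the weights are then found. We find weights only on a tree or on a graph with one cycle. Lemma \ref{lem:edge} then carries them to higher genus and to any prescribed list of saddle points.
\item The dimension count in \cite{LX}, modeled on \cite{LX0}, uses a twist deformation, a split deformation and the rank of a connection matrix. We replace all three by the inequality \eqref{eq:betti}.
\end{enumerate}

Several ingredients are borrowed. The strips are the flat form of the decompositions in \cite{CCW, LX}, and they also underlie the light-cone cell decomposition of moduli space (see \cite{GR}). Our two moves on maps are analogues of breaking up a zero and bubbling a handle \cite{KZ}, and \cite{LX} also divides polygons by diagonals. Lemma \ref{lem:circle} is a cyclic form of the north-west corner rule for transportation problems. The stitching of trees in Section \ref{ssec:zero} is the argument of Pakovich and Zvonkin \cite[\S3.2]{PZ}.

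\subsection{Organization of this paper}

Sections \ref{sec:data}, \ref{sec:exist}, \ref{sec:one} and \ref{sec:dim} prove Theorems \ref{thm:data}, \ref{thm:angle}, \ref{thm:one} and \ref{thm:dim}, in this order.

\section{Strips and data sets}\label{sec:data}

\subsection{The flat model}

Let $M^*$ be $M$ with the poles removed. Define
\[ \eta:=\frac{|Q'(K_0)|}{2\pi}\,\omega,\qquad x:=\frac{|Q'(K_0)|}{4\pi}\int_{(K_0+K_1)/2}^{K}\frac{\rmd t}{Q(t)}. \]
The change of variable $K\mapsto x$ is an increasing diffeomorphism from $(K_1,K_0)$ to $\RR$, and locally $\eta=\rmd x+i\,\rmd y$. We call $x$ the \DEF{height}. It is a proper function on $M^*$.

By Proposition \ref{prop:form}, an HCMU surface is therefore the same thing as a pair $(K_0,R)$ together with a \DEF{flat model} $(M,\eta,x)$. This means a non-zero meromorphic 1-form $\eta$ with only simple poles, and a primitive $x$ of $\operatorname{Re}\eta$ on $M^*$. The pair and the flat model can be chosen independently.

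In the flat metric $|\eta|$, a pole $v$ is the end of a half-infinite cylinder. Let $c(v)$ be its circumference. The angle of $\rho$ at $v$ is
\begin{equation}\label{eq:angles}
2\pi c(v)\ \text{ at a maximum point},\qquad 2\pi Rc(v)\ \text{ at a minimum point}.
\end{equation}
There are poles of both kinds, since the non-constant harmonic function $x$ has no maximum or minimum on $M^*$. The residue theorem gives
\begin{equation}\label{eq:residue}
\sum_{v\text{ maximum}}c(v)=\sum_{v\text{ minimum}}c(v).
\end{equation}
Since $\deg\eta=2g-2$, a surface whose saddle points have angles $2\pi\alpha_i$, $i\in Z$, has
\begin{equation}\label{eq:degree}
a(Z):=\sum_{i\in Z}(\alpha_i-1)-(2g-2)
\end{equation}
extremal points.

\subsection{Strip decomposition}

The meridians are the lines $y=\text{const}$ in the complement of the zeros and poles. A meridian that ends at a saddle point is a \DEF{separatrix}. A saddle point of angle $2\pi\alpha$ is the end of $2\alpha$ of them.

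\begin{lemma}\label{lem:strips}
If there is no saddle point, then $M^*$ is a flat cylinder $\RR\times(\RR/c\ZZ)$, and the surface is called a \DEF{football}. Otherwise the saddle points and separatrices cut $M^*$ into finitely many flat strips $\RR\times(0,w)$, with $x$ as first coordinate. Each side of each strip contains a saddle point.
\end{lemma}

\begin{proof}
Let $U$ be the union of the meridians that are not separatrices. Since $x$ is proper, it takes every real value on each of them. So if $\Sigma$ is a regular level set of $x$, the flow along meridians identifies $U$ isometrically with $\RR\times(U\cap\Sigma)$.

Now $U\cap\Sigma$ is a finite union of circles with finitely many points removed. If some circle has no point removed, it sweeps out a cylinder that is open and closed in $M^*$, hence equal to $M^*$. Otherwise $U\cap\Sigma$ consists of intervals and $U$ consists of strips. A side of a strip is a chain of separatrices and saddle points on which $x$ takes every real value, so it is not a single separatrix.
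\end{proof}

Suppose there are $j\ge1$ saddle points. The \DEF{strip graph} $\Gamma\subset M$ has the maximum points as black vertices and the minimum points as white vertices. Its edges are the middle lines of the strips, and the weight of an edge is the width of its strip. The sum at a vertex $v$ is then the circumference $c(v)$.

The complement $M\setminus\Gamma$ is a union of half-strips, and it deformation retracts onto the union of the saddle points and separatrices. As $x$ is strictly monotone on a separatrix, its two ends are distinct. Hence the number $f$ of components of $M\setminus\Gamma$ satisfies
\begin{equation}\label{eq:regions}
f\le j,\quad\text{with equality if and only if the surface is generic.}
\end{equation}

\subsection{Data set representation}

\begin{proof}[Proof of Theorem \ref{thm:data}]
Along a meridian $\rho=\rmd K^2/Q(K)$. So the distance along a meridian to the maximum point is $\int_K^{K_0}Q(t)^{-1/2}\,\rmd t$. As a function of the height, this is a bijection from $\RR$ to $(0,l)$. We may therefore replace $\cL$ by an arbitrary real function $h$ on the faces, which records heights.

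On a generic surface, each side of a strip contains exactly one saddle point. Around a saddle point of angle $2\pi\alpha$, the $2\alpha$ adjacent half-strips form a disc bounded by $2\alpha$ edge sides of $\Gamma$. So $\Gamma$ is a map, and together with the widths and the heights of the saddle points it gives a data set.

Conversely, take a data set. Lay a strip $\RR\times[0,\cW(e)]$ along each edge $e$, respecting the orientation, with $x$ increasing toward the black end. If a side of the strip borders the face $F$, mark on it the point $x=h(F)$. At each corner of $F$, two half-sides run from marked points to the vertex of that corner. Glue them, preserving $x$.

This closes up every face, so we obtain the surface carrying $\cG$ with its vertices removed. The forms $\rmd x+i\,\rmd y$ on the strips agree along the seams. The strips at a vertex $v$ end in a half-cylinder of circumference $c(v)$, which is a simple pole. The $2\alpha$ marked points of a face become one point of angle $2\pi\alpha$, which is a zero of order $\alpha-1\geq1$. We have built a flat model whose separatrices are the seams. It is generic, and the two constructions are inverse to each other. The angles at the vertices are given by \eqref{eq:angles}.
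\end{proof}

\section{Existence theorem for HCMU surfaces}\label{sec:exist}

\subsection{Adding an edge}

\begin{lemma}\label{lem:edge}
Add an edge between a black and a white vertex of a connected weighted graph. Then the new graph has a weight function with the same sums.
\end{lemma}

\begin{proof}
Join the two vertices by a simple path in the old graph. It has odd length. Change its weights by $-\varepsilon,+\varepsilon,\dots,-\varepsilon$, and give the new edge weight $\varepsilon$. For small $\varepsilon>0$ all weights are positive.
\end{proof}

Say that a face with $2\alpha$ sides has \DEF{order} $\alpha-1\ge0$. Its corners alternate in color. By Lemma \ref{lem:edge}, the following two moves on a weighted map can be made without changing the sums.

\begin{itemize}
\item \DEF{Splitting.} In a face of order $r$, join two corners that are $2s+1$ steps apart, where $0\le s\le r$. This divides the face into faces of orders $s$ and $r-s$.
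\item \DEF{Merging.} Connect two different faces by a tube, and draw an edge along the tube from a black corner of one to a white corner of the other. The two faces become one disc, and the genus increases by $1$.
\end{itemize}

\begin{proposition}\label{prop:grow}
Take a weighted map of genus $g_0$ with one face and $a$ vertices. Let $g\ge g_0$ and $j\ge1$, and let $\alpha_1,\dots,\alpha_j\ge2$ be integers with $\sum(\alpha_i-1)=a+2g-2$. Then there is a weighted map of genus $g$, with the same vertices and sums, whose faces have $2\alpha_1,\dots,2\alpha_j$ sides.
\end{proposition}

\begin{proof}
Splitting the face and then merging the two parts gives a one-face map whose genus is larger by $1$. Do this until the genus is $g$. By Euler's formula there are now $a+2g-1$ edges, so the face has order $a+2g-2$. Split it into faces of orders $\alpha_1-1,\dots,\alpha_j-1$.
\end{proof}

\subsection{The necessity of angle constraints}

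Take a surface in $\Mod$, and let $Z\subset\{1,\dots,k\}$ index its saddle points. It has $a(Z)$ extremal points, of which $m(Z):=a(Z)-(n-|Z|)\ge0$ are smooth. Clearly $a_0\ge a(Z)$ and $m_0\ge m(Z)\geq0$, and $a_0=a(Z)$ only if $Z=\{1,\dots,k\}$.

If $q>0$, the extremal points include the $q$ cusps and a maximum point. This gives (B).

If $q=0$ and $a_0\ge3$, then (A.1) holds. In the remaining case $q=0$ and $a_0=a(Z)=2$, so $m_0=m(Z)\le2$. There is one maximum point and one minimum point. Their angles differ, by \eqref{eq:angles}, \eqref{eq:residue} and $R<1$. So they are not both smooth, and if neither is smooth then $\alpha_{n-1}\ne\alpha_n$. This gives (A.2) or (A.3). \qed

\subsection{The sufficiency of angle constraints}\label{ssec:suff}

List the numbers $\alpha_{k+1},\dots,\alpha_n$, together with $m_0$ copies of $1$, as $\beta_1\ge\dots\ge\beta_{a_0}$. Take one vertex for each $\beta_i$.
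\begin{itemize}
\item In case (A), color the last vertex white and the others black. Put $R=\beta_{a_0}/(\beta_1+\dots+\beta_{a_0-1})$. Each of (A.1)--(A.3) gives $0<R<1$.
\item In case (B), color the $q$ vertices with $\beta_i=0$ white and the other $a_0-q\ge1$ vertices black. Put $R=0$.
\end{itemize}
Choose any bi-colored tree on these vertices. At each black vertex, share $\beta_i$ equally among its edges. Then $c=\beta_i$ at each black vertex. Also $Rc=\beta_i$ at each white vertex, by the choice of $R$.

If $k=0$, then $a_0=2-2g\ge2$ forces $g=0$ and $a_0=2$. A football with circumference $\beta_1$ and ratio $R$ has the required angles.

If $k>0$, draw the tree on the sphere, where it has one face. Apply Proposition \ref{prop:grow} with $\alpha_1,\dots,\alpha_k$, and then Theorem \ref{thm:data} with any $K_0$ and $\cL$. The result is a generic surface in $\Mod$ with $k$ saddle points. This proves Theorem \ref{thm:angle}. \qed

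\section{HCMU surfaces with one conical singularity}\label{sec:one}

On a surface as in Theorem \ref{thm:one}, all extremal points have angle $2\pi$. So \eqref{eq:angles} and \eqref{eq:residue} give $R=q/p$. Together with $R<1$ and \eqref{eq:degree}, this shows that condition (1) is necessary. Assume (1) from now on.

A surface with one saddle point is generic. Apply Theorem \ref{thm:data} and multiply all weights by $q$. We see that the surface exists if and only if there is a one-face weighted map of genus $g$ with
\begin{equation}\label{eq:sums}
p\text{ black vertices of sum }q\quad\text{and}\quad q\text{ white vertices of sum }p.
\end{equation}
By Euler's formula and (1), the face of such a map has $2\alpha$ sides.

\begin{lemma}\label{lem:circle}
Prescribe positive sums at $p$ black and $q$ white vertices, with the same total for each color. Then some connected weighted graph with $p+q$ edges has these sums.
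\end{lemma}

\begin{proof}
Take a circle whose length is the common total. Divide it into arcs whose lengths are the black sums. Divide it again into arcs whose lengths are the white sums, rotated so that all $p+q$ division points are distinct.

Each of the resulting $p+q$ small arcs lies in one black arc and one white arc. Regard it as an edge between the corresponding vertices, weighted by its length. Consecutive small arcs share a vertex, so the graph is connected.
\end{proof}

\subsection{Case of positive genera}

Apply Lemma \ref{lem:circle} to \eqref{eq:sums}. The graph has exactly one cycle, so it can be drawn on the sphere with two faces. Merging them gives a one-face map of genus $1$. Proposition \ref{prop:grow} then gives one of every genus $g\ge1$. \qed

\subsection{Genus zero case}\label{ssec:zero}

A one-face map of genus $0$ is a tree. If $q=1$, a star satisfies \eqref{eq:sums}.

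Suppose that $q\mid p$ and that a tree satisfies \eqref{eq:sums}. Deleting an edge leaves two components. Up to sign, the weight of that edge is the total of the black sums minus the total of the white sums in one component. So every weight is a positive multiple of $q$. Every black vertex is therefore a leaf, and connectedness forces $q=1$.

Suppose that $q\nmid p$. Start from the graph of Lemma \ref{lem:circle}. Alternately raise and lower the weights around its cycle until some weight vanishes, and delete the edges of weight zero. This gives a forest satisfying \eqref{eq:sums}. Among all such forests choose one with the fewest components, and assume that it is disconnected.

Let $bw$ and $b'w'$ be edges in different components, with $b,b'$ black and with weights $u\le u'$. If $u<u'$, delete $bw$, lower the weight of $b'w'$ to $u'-u$, and add edges $bw'$ and $b'w$ of weight $u$. The sums are unchanged and the two trees become one tree, contrary to our choice.

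Hence all edges have the same weight $u$, and $p$ and $q$ are integer multiples of $u$. Looking at a leaf gives $u\in\{p,q\}$. Since $q<p$, we get $u=q$ and $q\mid p$, a contradiction. So the forest is a tree, and Theorem \ref{thm:one} is proved. \qed

\section{Dimension count for moduli space}\label{sec:dim}

\subsection{Cells}\label{ssec:cells}

If $\Mod$ contains footballs, then their two extremal angles are prescribed, and these determine $c$ and $R$. So the footballs form a single cell, of dimension $1$, with parameter $K_0$.

Now take a surface in $\Mod$, generic or not, with $j\ge1$ saddle points. Its \DEF{pattern} records the strips, the sequence of separatrices and saddle points on each side of each strip, and the angle $2\pi\beta_v$ at each extremal point $v$. Only finitely many patterns occur, because there are at most $2(\alpha_1+\dots+\alpha_k)$ separatrices and $\beta_v\in\{1,\alpha_1,\dots,\alpha_n\}$. The pattern determines the graph $\Gamma\subset M$. By \eqref{eq:angles} and \eqref{eq:residue} it also determines $R$.

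A surface with a given pattern is determined by three sets of parameters:
\begin{itemize}
\item the number $K_0>0$;
\item the heights of the $j$ saddle points, which increase along each side of a strip;
\item the widths $\cW>0$, which satisfy the \DEF{balance equations}
\begin{equation}\label{eq:balance}
c(v)=\beta_v\ \ (v\text{ black}),\qquad Rc(v)=\beta_v\ \ (v\text{ white}).
\end{equation}
\end{itemize}
All such values occur: glue strips of these widths along the segments paired by the pattern, preserving $x$. So the parameters fill a convex polyhedron that is open in its affine span. We call it a \DEF{cell}.

An isometry preserves $K$, and therefore preserves the heights and the strips. Hence two points of a cell give isometric surfaces only if they differ by one of the finitely many symmetries of the pattern, reflections included. Thus $\Mod$ is a finite disjoint union of cells, each taken modulo a finite group. Its \DEF{dimension} is the largest dimension of a cell.

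\subsection{Dimension count}

Put $\delta:=\max(q-1,0)$.

\begin{proposition}\label{prop:cell}
A cell of surfaces with $j\ge1$ saddle points has dimension at most $2g+2j+\delta$. Equality holds if and only if its surfaces are generic.
\end{proposition}

\begin{proof}
The number $K_0$ and the heights contribute $1+j$ parameters. To count the widths, orient the edges of $\Gamma$ from white to black, and regard $\cW$ as a real 1-chain.

If $q=0$, the homogeneous form of \eqref{eq:balance} says that the chain is a cycle. If $q>0$, then $R=0$, and it says that the boundary of the chain is supported on the $q$ cusps. Such boundaries have total coefficient zero, so they form a space of dimension at most $q-1$, with equality if $\Gamma$ is connected. In both cases the widths contribute at most $b_1(\Gamma)+\delta$ parameters, with equality if $\Gamma$ is connected.

The kernel of $H_1(\Gamma;\RR)\to H_1(M;\RR)$ is spanned by the boundaries of the $f$ components of $M\setminus\Gamma$, and these boundaries add up to zero. Hence
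\begin{equation}\label{eq:betti}
b_1(\Gamma)\le 2g+f-1.
\end{equation}
So the cell has dimension at most $2g+j+f+\delta$.

For non-generic surfaces $f<j$, by \eqref{eq:regions}. For generic surfaces $f=j$ and $\Gamma$ is a map. It is then connected, and Euler's formula gives equality in \eqref{eq:betti}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
If $k=0$, every surface is a football, which gives (C).

Let $k>0$. Every surface has $j\le k$ saddle points. By Proposition \ref{prop:cell}, every cell has dimension at most $2g+2k+\delta$, and non-generic cells, including the cell of footballs, have smaller dimension. Since the moduli space is non-empty, the angle constraints hold. Section \ref{ssec:suff} then provides a generic surface with $j=k$, and its cell attains the bound.
\end{proof}

\begin{remark}
Lu and Xu also give a refined count, in which each singularity is prescribed to be a saddle, maximum or minimum point. With $j\ge1$ saddle points, a non-empty refined space has dimension $2g+2j+\delta$. This follows from Proposition \ref{prop:cell} once the refined space is known to contain a generic surface, and their twist produces one.

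Indeed, suppose that a meridian joining two saddle points crosses a regular level set $\Sigma$ of $x$. The separatrices that come from saddle points below $\Sigma$, and those that come from saddle points above it, meet $\Sigma$ in two finite sets. Cut along $\Sigma$ and reglue each circle by a small non-zero rotation, so that these sets become disjoint. The angles and types are unchanged, and fewer meridians join saddle points. After finitely many steps the surface is generic.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Boc} G. Boccara, \emph{Cycles comme produit de deux permutations de classes donn\'ees}, Discrete Math. 38 (1982), 129--142.

\bibitem{Cal} E. Calabi, \emph{Extremal K\"ahler metrics}, Seminar on Differential Geometry, Ann. of Math. Stud. 102, Princeton Univ. Press, 1982, 259--290.

\bibitem{CCW} Q. Chen, X.-X. Chen and Y. Wu, \emph{The structure of HCMU metric in a K-surface}, Int. Math. Res. Not. 2005, 941--958.

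\bibitem{CW} Q. Chen and Y. Wu, \emph{Character 1-form and the existence of an HCMU metric}, Math. Ann. 351 (2011), 327--345.

\bibitem{CWX} Q. Chen, Y. Wu and B. Xu, \emph{On one-dimensional and singular Calabi's extremal metrics whose Gauss curvatures have nonzero umbilical Hessians}, Israel J. Math. 208 (2015), 385--412. See also arXiv:1302.6655.

\bibitem{Ch99} X.-X. Chen, \emph{Extremal Hermitian metrics on Riemann surfaces}, Calc. Var. Partial Differential Equations 8 (1999), 191--232.

\bibitem{Ch00} X.-X. Chen, \emph{Obstruction to the existence of metric whose curvature has umbilical Hessian in a K-surface}, Comm. Anal. Geom. 8 (2000), 267--299.

\bibitem{GR} D. Garner and S. Ramgoolam, \emph{The geometry of the light-cone cell decomposition of moduli space}, arXiv:1507.02968.

\bibitem{GT} Q. Gendron and G. Tahar, \emph{Dihedral monodromy of cone spherical metrics}, arXiv:2112.00594.

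\bibitem{KZ} M. Kontsevich and A. Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. 153 (2003), 631--678.

\bibitem{LS} S. Lu and Y. Song, \emph{Counting weighted bi-colored plane trees and their geometric applications}, arXiv:2606.21074.

\bibitem{LX0} S. Lu and B. Xu, \emph{Moduli space of dihedral spherical surfaces and measured foliations}, arXiv:2312.01807.

\bibitem{LX} S. Lu and B. Xu, \emph{The moduli space of HCMU surfaces}, arXiv:2501.00808.

\bibitem{MW} Y. Meng and Z. Wei, \emph{Classification of non-CSC extremal K\"ahler metrics on K-surfaces $S^2_{\{\alpha\}}$ and $S^2_{\{\alpha,\beta\}}$}, arXiv:2407.07537.

\bibitem{PZ} F. Pakovich and A. Zvonkin, \emph{Minimum degree of the difference of two polynomials over $\mathbb{Q}$, and weighted plane trees}, arXiv:1306.4141.

\bibitem{Song} Y. Song, \emph{Hurwitz numbers of a fixed partition $(m,1^{n-m})$ via enumeration of unrooted hypermaps}, arXiv:2605.24952.

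\end{thebibliography}

\end{document}
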